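\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\cS}{\mathcal S}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Exponential Locality of Gaussian Quadrature for Splines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies rules that integrate a spline space exactly with the
least possible number of nodes, for any degree and any knots. Every
bi-infinite knot sequence is shown to carry two distinguished positive
rules. An optimal rule on an interval agrees with one of them up to an
exponentially decaying error, with constants that depend on the degree
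alone. In odd dimension it may pass from one to the other, but only once.
For uniform knots the two rules are the half-point rules of isogeometric
analysis. Convergence to them is thereby proved for every degree and
continuity, at a rate given by the roots of an explicit determinant. As an
application, the Gauss-type formulae for double equidistant knots are
shown to be asymptotically optimal definite formulae of every odd order,
which settles the conjecture left by K\"ohler and Nikolov (1995).
\end{abstract}

\section{Introduction}

Suppose that every function in a $D$-dimensional space of splines is to be
integrated exactly by a rule $Q(f)=\sum_j w_jf(x_j)$. At least $D/2$ nodes
are needed. An exact rule with $\lceil D/2\rceil$ nodes is called
\emph{optimal}, and \emph{Gaussian} if $D$ is even. Its nodes and weights
solve a nonlinear system that involves all the knots at once. We ask how
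strongly the solution depends on distant knots, and what it converges to
away from the ends of the interval.

Gaussian rules for splines go back to Schoenberg (1958). Micchelli and
Pinkus (1977) established their existence and uniqueness by moment theory.
The rules are now used in isogeometric analysis to reduce the cost of
assembling Galerkin matrices. For this purpose Hughes, Reali and Sangalli
(2010) computed periodic rules on the uniform infinite mesh with one node
for every two basis functions, the ``half-point rules''. Algorithms for
finite meshes were given by Barto\v n and Calo (2016a, 2016b, 2017),
Hiemstra et al.\ (2017) and Johannessen (2017). The computations of
Barto\v n and Calo indicate rapid convergence to the half-point rules away
from the boundary. The theory behind this observation has been confined to
special cases. Explicit recursions for the nodes are available for $C^0$
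and $C^1$ splines; see Nikolov (1996), Barto\v n, Ait-Haddou and Calo
(2017) and Ruhland (2021). For higher continuity Ruhland's approach rests
on a conjecture, and he lists the existence of optimal uniform rules on the
line for $C^2$ and $C^3$ splines among the unanswered questions. In another
direction, K\"ohler and Nikolov (1995a, 1995b) estimated the Peano kernels
for equidistant knots. They proved that double knots yield asymptotically
optimal definite formulae of every even order. Order three was treated by
Nikolov (1996), and Nikolov and Nikolov (2025) record the case of general
odd order as a conjecture. Periodic monosplines with prescribed zeros are
also studied in the theory of best quadrature (Zhensykbaev, 1981). We know
of no earlier convergence theorem for general continuity, and of no
locality estimate for arbitrary knots.

Let $p\ge1$ be the degree and $k=p+1$. A \emph{knot vector} is a
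nondecreasing sequence $\tau=(\tau_a,\ldots,\tau_{b+k})$, $b\ge a$, with
$\tau_i<\tau_{i+k}$, in which each interior point of
$I=[\tau_a,\tau_{b+k}]$ occurs at most $p$ times. It is \emph{open} if
both end knots occur $k$ times. Let $M_i$, $a\le i\le b$, be the B-spline
with knots $\tau_i,\ldots,\tau_{i+k}$ and integral one, regarded as a
continuous function on $I$. These functions span a space $\cS(\tau)$ of
dimension $D=b-a+1$. We also allow bi-infinite sequences $t$ with
$t_i\to\pm\infty$ and multiplicities at most $p$. Then $I=\mathbb R$, and
$\cS(t)$ consists of the finite linear combinations of the $M_i$. A
\emph{section} is a knot vector formed by consecutive knots, with their
indices retained. Write $\lambda$ for Lebesgue measure on $I$ and
$\nu(f)=\int f\,d\nu$. A real measure $\nu$ is \emph{exact} if
\[
 \nu(M_i)=1\qquad\mbox{for all } i,
\]
and it is a \emph{rule} if it consists of finitely many atoms on each
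bounded set. Unless stated otherwise, the constants $C$, $d_0$ and
$q\in(0,1)$ depend only on $p$, and may change from line to line.

Our approach treats the value of the Peano kernel at a point as the value
of a linear program over all positive exact measures. The Gaussian rule
solves all these programs simultaneously. The dual solutions are
nonnegative splines that vanish at the nodes, and such splines turn out to
decay exponentially, whatever the knots.

Three results follow. (i) For arbitrary knots, every optimal rule is
exponentially close to one of two rules $G^0,G^1$ on the line, with at most
one transition between them (Theorem~\ref{thm:local} and
Corollary~\ref{cor:nodes}). (ii) For uniform knots of any degree and
continuity, $G^0$ and $G^1$ are the only half-point rules, and the nodes
and weights of optimal rules converge to theirs at a computable geometric
rate (Theorems~\ref{thm:half} and~\ref{thm:rate}). (iii) The conjecture on
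definite formulae holds for every odd order (Theorem~\ref{thm:definite}).

Section~\ref{sec:char} describes the Gaussian rule by an extremal property.
Section~\ref{sec:line} proves the decay estimate and constructs $G^0$ and
$G^1$. Locality is derived in Section~\ref{sec:local}.
Section~\ref{sec:uniform} turns to uniform knots and finds the rate from
the Green's function of the linearized equations. Definite formulae are
the subject of Section~\ref{sec:definite}.

\section{Characterization of the Gaussian rule}\label{sec:char}

The results of this section are classical in substance; see Micchelli and
Pinkus (1977) and, for comparison theorems, Zhensykbaev (1988). We prove
them because we need them for multiple knots and for vectors that are not
open. We use the following properties of B-splines (de Boor, 1976a, 1976b).
\begin{itemize}
\item[(B1)] $M_i$ is positive on $(\tau_i,\tau_{i+k})$, vanishes outside
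$[\tau_i,\tau_{i+k}]$, and is at most $k/(\tau_{i+k}-\tau_i)$. The functions
$(\tau_{i+k}-\tau_i)M_i/k$ sum to one on $[\tau_{a+p},\tau_{b+1}]$. The
indices of the B-splines that are nonzero at a given point lie among $k$
consecutive integers. Any B-spline whose knots are taken from $\tau$,
within their multiplicities, belongs to $\cS(\tau)$.
\item[(B2)] For $x_1<x_2<\cdots$, all minors of $[M_i(x_j)]$ are
nonnegative.
\item[(B3)] There is $\kappa\ge1$, depending only on $p$, such that
$\sum_i|c_i|\le\kappa\int|\sum_ic_iM_i|$.
\end{itemize}

\begin{lemma}\label{lem:omega}
Let $D=2n+1$, and let $X\subset I$ have at most $n$ points. There is a
nonzero spline $\omega=\sum_ic_iM_i\ge0$ that vanishes on $X$ and satisfies
$(-1)^{i-a}c_i\ge0$ for all $i$.
\end{lemma}

\begin{proof}
We may assume that $X=\{x_1<\cdots<x_n\}$. For $f\in C(I)$ put
\[
 H_\delta f(x)=\int_Ie^{-(x-y)^2/\delta}f(y)\,dy\Big/
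 \int_Ie^{-(x-y)^2/\delta}\,dy .
\]
Then $H_\delta f\to f$ uniformly on $I$ as $\delta\to0$. The Gaussian
kernel is strictly totally positive. By the composition formula, (B2) and
linear independence, all minors of the collocation matrices of
$u_i=H_\delta M_i$ are positive. For small $\delta$, let $\omega_\delta(x)$
be the determinant whose rows are $(u_a(z),\ldots,u_b(z))$ for
$z=x,x_1,x_1+\delta,\ldots,x_n,x_n+\delta$. It vanishes on $X$ and is
nonnegative outside the intervals $(x_j,x_j+\delta)$. Its coefficients in
the $u_i$ alternate in sign, beginning with a positive one. Normalize their
absolute sum to one and let $\delta\to0$ along a subsequence.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\tau$ be finite.
\begin{itemize}
\item[(a)] An exact rule has at least $D/2$ nodes of positive weight at
which some $M_i$ is nonzero. In particular, optimal rules are positive.
\item[(b)] If $D$ is even, a Gaussian rule exists.
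\item[(c)] If $x\ne y$ are nodes of an optimal rule and $w$ is the weight
at $x$, then
\begin{equation}\label{eq:sep}
 w\max_iM_i(x)\ge1/\kappa,\qquad w\max_i|M_i(x)-M_i(y)|\ge1/\kappa .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that there are only $m<D/2$ such nodes. Lemma~\ref{lem:omega},
applied to the first $2m+1$ B-splines, gives $Q(\omega)\le0<\int\omega$,
which contradicts exactness.

(b) Let $D=2n$ and $A=\sum_iM_i$. The functions $v_i=M_i/A$ extend
continuously to $I$ and satisfy (B2). Moreover $v_a=1$ at the left end and
$v_b=1$ at the right end, because the other B-splines vanish there to
higher order. The functions $H_\delta v_i$ form a Chebyshev system and sum
to one. For a Chebyshev system of $2n$ functions, a positive measure with
infinite support has the same moments as some positive measure with $n$
atoms (Karlin and Studden, 1966, Chapter II). Apply this to $A\,d\lambda$
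and let $\delta\to0$. We obtain a positive measure with at most $n$ atoms
that gives each $v_i$ the integral one. Divide the masses of its interior
atoms by $A$. If $j\ge1$ atoms were end points, this would give a rule with
at most $n-j$ nodes that is exact for $2n-j$ consecutive B-splines,
contrary to (a). So $j=0$, and the rule is Gaussian.

(c) Let $n$ be the number of nodes. Apply Lemma~\ref{lem:omega} to the
first $2n-1$ B-splines and the nodes other than $x$. By (B3),
$w\,\omega(x)=\int\omega\ge\kappa^{-1}\sum|c_i|$. Since $\omega(y)=0$, both
inequalities follow.
\end{proof}

Let $\xi\in I$ be a point that is not a knot, and define $l(\xi)$ by
$\tau_{l(\xi)}<\xi<\tau_{l(\xi)+1}$. Denote by $\tau\cup\xi$ the vector
with $\xi$ inserted, and by $J_\xi g$ the jump of $g^{(p)}$ at $\xi$. The
null space of $J_\xi$ in $\cS(\tau\cup\xi)$ is $\cS(\tau)$. Hence, for an
exact measure $\nu$, there is a unique number $K_\nu(\xi)$ such that
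\begin{equation}\label{eq:kernel}
 (\lambda-\nu)(g)=K_\nu(\xi)\,J_\xi g\qquad\mbox{for all }
 g\in\cS(\tau\cup\xi).
\end{equation}
This number is the same for every section whose interval contains $\xi$.
If $\tau$ is open, the choice $g=(x-\xi)_+^p/p!$ shows that $K_\nu$ is the
usual Peano kernel. The divided difference formula shows that the B-spline
$M$ with knots $z_1,\ldots,z_k$ and a simple knot $\xi$ satisfies
\begin{equation}\label{eq:jump}
 J_\xi M=k!\Big/\prod_{j=1}^k(z_j-\xi).
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $\nu$ be exact. Then $K_\nu$ extends continuously to $I$, vanishes at
the knots, and satisfies $K_\nu^{(k)}=(-1)^k(\lambda-\nu)$ in the interior
of $I$. If $\nu\ge0$ and $\tau$ is bi-infinite or open, then
\begin{equation}\label{eq:size}
 |K_\nu(\xi)|\le(\tau_{l+2p}-\tau_{l-p})^k,\qquad l=l(\xi),
\end{equation}
where an index out of range refers to the nearest end knot.
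\end{lemma}

\begin{proof}
Choose knots $z_1,\ldots,z_k$ from $\tau$, not all equal, and put
$N_\xi=M/J_\xi M$ with $M$ as in \eqref{eq:jump}. Then
$K_\nu(\xi)=(\lambda-\nu)(N_\xi)$. By Newton's remainder formula,
$N_\xi(x)$ is the error at $\xi$ of polynomial interpolation of
$z\mapsto(x-z)_+^p/p!$ at $z_1,\ldots,z_k$. So on any compact interval
$I'\subset I$ that contains the $z_j$, the function $K_\nu(\xi)$ differs
from $\int_{I'}(x-\xi)_+^p/p!\,d(\lambda-\nu)(x)$ by a polynomial of degree
at most $p$. This gives continuity and the differential equation. Since
$N_\xi\to0$ uniformly as $\xi\to z_j$, the kernel vanishes at the knots.

For \eqref{eq:size} take the knots $\tau_l,\ldots,\tau_{l+p}$. Then $N_\xi$
has one sign, is supported in $[\tau_l,\tau_{l+p}]$, and is bounded by
$(\tau_{l+p}-\tau_l)^p$. By the partition of unity in (B1), both $\nu$ and
$\lambda$ give this interval a mass of at most $\tau_{l+2p}-\tau_{l-p}$.
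\end{proof}

For an integer $e$, which matters only modulo 2, put
\[
 \sigma_e(\xi)=(-1)^{l(\xi)+1-e}.
\]
Insert points $\xi_0<\cdots<\xi_s$ that are not knots, keeping the first
index $a$, and denote the new B-splines by $\tilde M_i$. The knot $\xi_r$
has index $m_r=l(\xi_r)+1+r$. It belongs to $\tilde M_i$ exactly when
$m_r-k\le i\le m_r$, and then $J_{\xi_r}\tilde M_i$ has the sign
$(-1)^{m_r-i}$ by \eqref{eq:jump}. Consequently, if
$\omega=\sum c_i\tilde M_i$ and $(-1)^{i-a}c_i\ge0$, then
\begin{equation}\label{eq:sign}
 \sigma_{a+r}(\xi_r)\,J_{\xi_r}\omega\ge0,\qquad r=0,\ldots,s.
\end{equation}

\begin{prop}\label{prop:extremal}
Let $D$ be even. The Gaussian rule $G$ is unique. For each $\xi\in I$ that
is not a knot, there is $\omega\ge0$ in $\cS(\tau\cup\xi)$ with
$J_\xi\omega=\sigma_a(\xi)$ and $G(\omega)=0$, and every positive exact
measure $\nu$ satisfies
\[
 \sigma_aK_\nu(\xi)\le\sigma_aK_G(\xi)=\int\omega,\qquad \int\omega>0 .
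\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:omega} to $\tau\cup\xi$ and the nodes of $G$. By
\eqref{eq:kernel}, $K_G(\xi)J_\xi\omega=\int\omega>0$. In view of
\eqref{eq:sign} we can scale $\omega$ by a positive factor so that
$J_\xi\omega=\sigma_a(\xi)$. Then
$\sigma_aK_\nu(\xi)=\int\omega-\nu(\omega)\le\int\omega$.

Two Gaussian rules thus have the same kernel, so they agree in the interior
of $I$. Neither has a node at an end point, since the remaining nodes would
violate Lemma~\ref{lem:count}(a) for $D-1$ of the B-splines.
\end{proof}

\section{Extremal rules on the line}\label{sec:line}

\subsection{Decay of nonnegative splines}

The next lemma is the main estimate. Truncation arguments of this kind were
used for least squares approximation by Douglas, Dupont and Wahlbin (1975)
and de Boor (1976c). Here positivity takes the place of orthogonality.

Let $\omega=\sum c_iM_i\ge0$, and set $c_i=0$ for $i\notin[a,b]$. Given
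$u\le v$, let $\partial$ consist of the first $p$ and the last $p$ integers
of $[u,v]$, and define
\[
 \omega_{[u,v]}=\sum_{i\in[u,v]\setminus\partial}c_iM_i
 +\sum_{i\in\partial}|c_i|M_i .
\]
We claim that
\begin{equation}\label{eq:trunc}
 0\le\omega_{[u,v]}\le\omega+2\sum_{i\in\partial}|c_i|M_i .
\end{equation}
Indeed, fix $x$ and a block of $k$ consecutive integers that contains all
$i$ with $M_i(x)\ne0$. If the block lies in $[u,v]$, then
$\omega_{[u,v]}(x)=\omega(x)+\sum_\partial(|c_i|-c_i)M_i(x)$. Otherwise it
meets $[u,v]$ only in $\partial$, and
$\omega_{[u,v]}(x)=\sum_\partial|c_i|M_i(x)$.

\begin{lemma}\label{lem:decay}
Let $Q$ be a positive measure with $Q(\omega)=0$. If $Q(M_i)=1$ for all
$i\in[a,b]$ with $|i-i_0|\le d$, then $|c_{i_0}|\le Cq^d\max_i|c_i|$.
\end{lemma}

\begin{proof}
Put $A_j=\sum_{|i-i_0|\le jp}|c_i|$. For $1\le j\le d/p$ let
$g=\omega_{[i_0-jp,\,i_0+jp]}$. By (B3), exactness and \eqref{eq:trunc},
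\[
 A_j\le\kappa\int g=\kappa\,Q(g)\le2\kappa\,(A_j-A_{j-1}).
\]
Hence $A_{j-1}\le(1-\frac1{2\kappa})A_j$, and also
$A_j\le4\kappa p\max_i|c_i|$. Since $A_0=|c_{i_0}|$, iteration proves the
lemma with $q=(1-\frac1{2\kappa})^{1/p}$.
\end{proof}

Let $\tau^{\xi,d}$ be the section formed by the knots $\tau_i$ of $\tau$
with $|i-l(\xi)|\le d$. The following proposition says that a rule with
few nodes must be almost extremal for such a short section.

\begin{prop}\label{prop:key}
Let $\tau$ be finite, let $Q$ be a positive exact rule with $n$ nodes, and
put $s=2n-D$. Let $d\ge d_0$, and let $\xi_0<\cdots<\xi_s$ be points of
$I$, not knots, with $l(\xi_{r+1})-l(\xi_r)\ge2d$. Then for at least one
$r$ the following holds with $\xi=\xi_r$ and $e=a+r$:
\begin{equation}\label{eq:key}
 \sigma_eK_Q(\xi)>0,\qquad
 \sigma_eK_Q(\xi)\ge(1-Cq^d)\,\sigma_eK_\nu(\xi)
\end{equation}
for every positive measure $\nu$ that is exact for $\tau^{\xi,d}$. The
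constants do not depend on $s$, and $Cq^{d_0}\le1/2$.
\end{prop}

\begin{proof}
Inserting the $\xi_r$ gives a space of dimension $2n+1$. By
Lemma~\ref{lem:omega} it contains a spline $\omega=\sum c_i\tilde M_i\ge0$
that vanishes at the nodes and satisfies \eqref{eq:sign}. Normalize it by
$\max|c_i|=1$. If $|i-m_r|>k$ for all $r$, then $\tilde M_i$ is a B-spline
of $\tau$, so that $Q(\tilde M_i)=1$. Lemma~\ref{lem:decay} therefore gives
\begin{equation}\label{eq:cdecay}
 |c_i|\le Cq^{\min_r|i-m_r|}.
\end{equation}
In particular, there are $i_0$ and $r$ with $|c_{i_0}|=1$ and
$|i_0-m_r|\le C$. Fix this $r$.

Let $u=m_r-d-1$, $v=m_r+d-k$ and $g=\omega_{[u,v]}$. The B-splines
$\tilde M_i$ with $u\le i\le v$ are those of $\tau^{\xi,d}\cup\xi$. The
indices in $\partial$ are at distance at least $d-2k$ from all of
$m_0,\ldots,m_s$. For $d_0$ large enough, it follows that $i_0\in[u,v]$,
that $Q(\tilde M_i)=1$ for $i\in\partial$, and that
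$J_\xi g=J_\xi\omega=\beta\,\sigma_e(\xi)$ with $\beta\ge0$. By
\eqref{eq:trunc}, \eqref{eq:cdecay} and (B3),
\[
 g\ge0,\qquad Q(g)\le Cq^d,\qquad\int g\ge1/\kappa .
\]
Now \eqref{eq:kernel} yields
\[
 \beta\,\sigma_eK_Q(\xi)=\int g-Q(g)\ge(1-Cq^d)\int g>0,\qquad
 \beta\,\sigma_eK_\nu(\xi)=\int g-\nu(g)\le\int g .
\]
Thus $\beta>0$, and \eqref{eq:key} follows.
\end{proof}

\subsection{The two limiting rules}

\begin{theorem}\label{thm:line}
Let $t$ be bi-infinite and let $e$ be a parity. There is a unique positive
exact measure $G^e$ whose kernel $K^e$ satisfies
$\sigma_eK_\nu\le\sigma_eK^e$ for all positive exact $\nu$. It has the
following properties.
\begin{itemize}
\item[(a)] $G^e$ is the limit of the Gaussian rules of any sequence of
sections of even dimension that exhaust $t$ and whose first indices have
parity $e$.
\item[(b)] $G^e$ is a rule satisfying \eqref{eq:sep}. For $u<v$, its number
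of nodes in $(t_u,t_v)$ differs from $(v-u)/2$ by at most $p/2$.
\item[(c)] For every $\xi$ that is not a knot and every $d\ge d_0$,
\eqref{eq:key} holds with $Q=G^e$ and $\tau=t$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $G_m$ be the Gaussian rules in (a). On a bounded interval their weights
are bounded above, by exactness. By \eqref{eq:sep} the weights are also
bounded below and the nodes are uniformly separated. A subsequence
therefore converges, node by node on bounded sets, to a positive exact rule
$G^e$ that satisfies \eqref{eq:sep}. Since $N_\xi$ is continuous with
compact support, $K_{G_m}(\xi)\to K^e(\xi)$ along this subsequence.
Proposition~\ref{prop:extremal} gives $\sigma_eK_\nu\le\sigma_eK^e$. This
property determines $K^e$, and hence $G^e$ by Lemma~\ref{lem:kernel}.
Uniqueness and (a) follow.

For the count, apply Lemma~\ref{lem:count}(a) to $M_u,\ldots,M_{v-k}$. It
gives at least $(v-u-p)/2$ nodes in $(t_u,t_v)$. If $G_m$ belongs to
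$M_a,\ldots,M_b$, the same lemma gives it at least $(u-k-a+1)/2$ nodes
below $t_u$ and at least $(b-v+1)/2$ nodes above $t_v$. At most
$(v-u+p)/2$ nodes remain, and this bound passes to the limit.

The second inequality in \eqref{eq:key} holds for $G_m$ by
Proposition~\ref{prop:key} with $s=0$, and it also passes to the limit.
Taking $\nu=G_m$ in it, with $m$ large, shows that $\sigma_eK^e(\xi)>0$.
\end{proof}

Since $\sigma_1=-\sigma_0$, the kernels $K^0$ and $K^1$ have opposite
signs, and the kernel of every positive exact measure lies between them.

\section{Local properties of optimal rules}\label{sec:local}

Let $\tau$ be finite and $t$ bi-infinite, with $\tau_i=t_i$ for all $i$ in
an interval $U$ of indices. Nothing is assumed about the other knots. Let
$Q$ be any optimal rule for $\tau$. We attach to it a \emph{transition
index} $j_*$. If $D$ is even, $j_*=\infty$. If $D$ is odd, $j_*$ is the
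smallest value of $l(\xi)$ among the points $\xi$, not knots, at which
$\sigma_aK_Q(\xi)\le0$, and $j_*=b+k$ if there is no such point. For an
index $l$ put
\[
 d=\mbox{dist}\big(l,\ \{j_*\}\cup(\mathbb Z\setminus U)\big),\qquad
 e=\begin{cases}a,&l<j_*,\\ a+1,&l\ge j_*.\end{cases}
\]

\begin{theorem}\label{thm:local}
If $d\ge d_0$ and $t_l<\xi<t_{l+1}$, then
\[
 \Big|\frac{K_Q(\xi)}{K^e(\xi)}-1\Big|\le Cq^d .
\]
\end{theorem}

\begin{proof}
Let $d'=\lfloor(d-k)/2\rfloor$. We first show that \eqref{eq:key} holds at
$\xi$ with $d'$ in place of $d$. If $D$ is even, this is
Proposition~\ref{prop:key} with $s=0$. Let $D$ be odd, so that $s=1$.

If $l>j_*$, choose $\xi_0$ with $l(\xi_0)=j_*$ and
$\sigma_aK_Q(\xi_0)\le0$, and put $\xi_1=\xi$. The alternative $r=0$ of
Proposition~\ref{prop:key} is excluded, so $r=1$ applies.

If $l<j_*$, put $\xi_0=\xi$ and choose $\xi_1$ with
$j_*-k\le l(\xi_1)<j_*$. This is possible because
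$\tau_{j_*-k}<\tau_{j_*}$. Then $\sigma_{a+1}K_Q(\xi_1)<0$ by the
definition of $j_*$, so $r=0$ applies.

Both $Q$ and $G^e$ are positive and exact for the common section
$\tau^{\xi,d'}=t^{\xi,d'}$. By \eqref{eq:key} and
Theorem~\ref{thm:line}(c), each of the positive numbers $\sigma_eK_Q(\xi)$
and $\sigma_eK^e(\xi)$ is at least $1-Cq^{d'}$ times the other.
\end{proof}

\begin{coro}\label{cor:nodes}
Let $d\ge d_0$ and $h=t_{l+4k}-t_{l-4k}$. Let $x\in[t_l,t_{l+1}]$ be a node
of one of the rules $Q$ and $G^e$, with weight $w$.
\begin{itemize}
\item[(a)] The other rule has a node $x'$ with $|x-x'|\le Cq^dh$.
\item[(b)] Suppose that all nonzero gaps between the knots
$t_{l-4k},\ldots,t_{l+4k}$ are at least $h/R$, and let $C$ and $d_0$ depend
also on $R$. Then no other node of either rule lies within $h/C$ of $x$,
and the weight $w'$ at $x'$ satisfies $|x-x'|+|w-w'|\le Cq^dh$.
\end{itemize}
\end{coro}

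\begin{proof}
Let $\phi\in C^k(\mathbb R)$ be supported in $[t_{l-2k},t_{l+2k}]$. By
Lemma~\ref{lem:kernel} and Theorem~\ref{thm:local},
\begin{equation}\label{eq:test}
 |Q(\phi)-G^e(\phi)|=\Big|\int(K^e-K_Q)\,\phi^{(k)}\Big|
 \le Cq^dh^k\int|\phi^{(k)}| .
\end{equation}

(a) Let $\delta>0$ be the distance from $x$ to the nodes of the other rule.
The support of each common B-spline contains such a node. Hence
$(x-\delta,x+\delta)\subset[t_{l-k},t_{l+k+1}]$, and each B-spline that is
nonzero at $x$ has a support of length at least $\delta$. Then
$M_i(x)\le k/\delta$, and \eqref{eq:sep} gives $w\ge\delta/(k\kappa)$. Take
$\phi\ge0$ supported in $(x-\delta,x+\delta)$, with $\phi(x)=1$ and
$\int|\phi^{(k)}|\le C\delta^{1-k}$. Now \eqref{eq:test} gives
$\delta^k\le Cq^dh^k$, and we replace $q$ by $q^{1/k}$.

(b) On $[t_{l-k},t_{l+k+1}]$ the B-splines are bounded by $C/h$, their
Lipschitz constants are at most $C/h^2$, and the weights are at most $h$.
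By \eqref{eq:sep}, the weights there are at least $h/C$, and distinct nodes
of the same rule are at least $h/C$ apart. For $d$ large, (a) shows that
$x$ and $x'$ are the only nodes within $h/C$ of $x$. Use \eqref{eq:test}
with two functions that are supported in this neighbourhood, vary on the
scale $h$, and equal $1$ and $y-x$, respectively, for $y$ between $x$ and
$x'$. We get $|w-w'|\le Cq^dh$ and $w'|x-x'|\le Cq^dh^2$.
\end{proof}

\begin{remark}\rm
Suppose that two knot vectors of even dimension share a long stretch of
knots, and that the numbers of knots preceding it have the same parity.
Both Gaussian rules are then exponentially close, in the middle of the
stretch, to the same $G^e$, and hence to each other. The parity condition
cannot be dropped. Inserting two single knots far apart replaces $G^e$ by
$G^{e+1}$ on the whole stretch between them.
\end{remark}

\section{The half-point rules}\label{sec:uniform}

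We now consider $C^c$ splines with integer knots, $0\le c<p$. Each knot has
multiplicity $\mu=p-c$, and we number the knots by
$t_i=\lceil i/\mu\rceil$. A \emph{half-point rule} is an exact rule, with
weights of any sign, that has an integer period $P$ and $\mu P/2$ nodes per
period.

\subsection{Classification}

\begin{theorem}\label{thm:half}
An exact rule with integer period $P$ has at least $\mu P/2$ nodes per
period. There are exactly two half-point rules, namely $G^0$ and $G^1$.
Translation by one maps $G^e$ to $G^{e+\mu}$, and the reflection
$x\mapsto-x$ maps $G^e$ to $G^{e+c+1}$.
\end{theorem}

\begin{proof}
Translation maps $M_i$ to $M_{i+\mu}$, and reflection maps $M_i$ to
$M_{1-\mu-k-i}$. The last sentence of the theorem thus follows from
Theorem~\ref{thm:line}(a) and the uniqueness of Gaussian rules. So $G^e$
has period 2, and by Theorem~\ref{thm:line}(b) it has $\mu$ nodes in such a
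period. The two rules differ, since their kernels do.

Let $Q$ be exact with period $P$. The section formed by the knots in
$[0,LP]$ has dimension $\mu LP+\mu-k$. Letting $L\to\infty$ in
Lemma~\ref{lem:count}(a), we see that $Q$ has at least $\mu P/2$ positive
weights per period.

Now let $Q$ be a half-point rule. Then it is positive, and its restriction
to $(0,LP)$ satisfies Proposition~\ref{prop:key} with $s\le p$, for every
large $L$. Suppose that $Q$ is neither $G^0$ nor $G^1$. Then there are
$\eta>0$ and points $\xi^0,\xi^1$ such that
\[
 \sigma_eK_Q(\xi^e)<(1-\eta)\,\sigma_eK^e(\xi^e),\qquad e=0,1 .
\]
These inequalities persist under translation by $2P$. Choose $d\ge d_0$
with $Cq^d<\eta$. For large $L$ we can take translates $\xi_r$ of
$\xi^{a+r}$, $0\le r\le s$, that lie in $(0,LP)$ and are separated as in
Proposition~\ref{prop:key}. Then \eqref{eq:key} fails for every $r$, with
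$\nu=G^{a+r}$. This is a contradiction.
\end{proof}

\subsection{Green's function and the boundary layers}

Fix $e$, and let $x_j$ and $w_j$, $1\le j\le\mu$, be the nodes and weights
of $G^e$ in $[0,2)$. Near these nodes the B-splines have Lipschitz first
derivatives. This is clear for $c\ge1$. For $c=0$, the $2p-1$ B-splines
supported in $[m,m+2]$ require $p$ nodes in $(m,m+2)$. These exhaust a
period, so no integer $m$ is a node.

Let $y_m\in\mathbb R^{2\mu}$ collect perturbations of the weights and nodes
in $[2m,2m+2)$. The linearized exactness conditions form the difference
equation
\begin{equation}\label{eq:lin}
 \sum_rT_r\,y_{m+r}=0,\qquad m\in\mathbb Z,
\end{equation}
where the $i$th row of $T_r$, for $1\le i\le2\mu$, is
\[
 \big(M_i(x_j+2r),\ w_jM_i'(x_j+2r)\big)_{j=1,\ldots,\mu}.
\]
Only finitely many $T_r$ are nonzero. Define $T(z)=\sum_rT_rz^r$ and
\[
 \varrho_e=\max\big\{\min(|z|,|z|^{-1}):\ z\ne0,\ \det T(z)=0\big\},
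\]
with $\varrho_e=0$ if there is no such root.

\begin{lemma}\label{lem:symbol}
The determinant of $T(z)$ has no zero on $|z|=1$. Hence $\varrho_e<1$.
\end{lemma}

\begin{proof}
Otherwise \eqref{eq:lin} has a nonzero bounded real solution $y$. Let
$\nu_\varepsilon$ be the rule $G^e$ perturbed by $\varepsilon y$. For small
$|\varepsilon|$ it is positive, and
$\nu_\varepsilon(M_i)=1+O(\varepsilon^2)$ uniformly in $i$. Let $\Lambda$
be the derivative of $\nu_\varepsilon$ at $\varepsilon=0$. It is a
combination of values and slopes at the nodes, and it annihilates $\cS(t)$.

Fix a point $\xi$ that is neither a knot nor a node, and write
$\sigma=\sigma_e(\xi)$. Let $\omega_m$ be the splines given by
Proposition~\ref{prop:extremal} for the sections in
Theorem~\ref{thm:line}(a). Then $\int\omega_m\to\sigma K^e(\xi)$, so that
$G^e(\omega_m)\to0$ by \eqref{eq:kernel}. The splines
$\omega_m-\sigma N_\xi$ belong to $\cS(t)$ and are bounded in $L^1$. By
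(B3), their coefficients have bounded absolute sums. Therefore
\[
 0\le\nu_\varepsilon(\omega_m)\le G^e(\omega_m)
 +\sigma\,(\nu_\varepsilon-G^e)(N_\xi)+O(\varepsilon^2),
\]
uniformly in $m$. Let $m\to\infty$, and then let $\varepsilon\to0$ from
both sides. We obtain $\Lambda(N_\xi)=0$.

Thus $\Lambda$ annihilates every compactly supported spline with simple
knots at such points $\xi$. Among these are splines that have a prescribed
value and slope at one node and vanish near all the others. Hence $y=0$, a
contradiction.
\end{proof}

Let $\tau$ be the open knot vector of the same splines on $[0,N]$, numbered
from $a=-p$. Its dimension is $D=k+\mu(N-1)$, and it agrees with $t$ on
$U=[1-\mu,\mu N]$. Given an optimal rule $Q$, put $x_*=N$ if $D$ is even
and $x_*=\tau_{j_*}$ if $D$ is odd.

\begin{theorem}\label{thm:rate}
Let $(A,B,e)$ be either $(0,x_*,p)$ or $(x_*,N,p+1)$, and let
$\varrho_e<\varrho<1$. There are constants $C$ and $d_1$, depending only on
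$p$ and $\varrho$, such that in the part of $(A,B)$ at distance at least
$d_1$ from its ends, every node of $Q$ or of $G^e$ is paired with exactly
one node of the other rule, and paired nodes and weights satisfy
\[
 |x-x'|+|w-w'|\le C\varrho^{\,\min(x-A,\ B-x)/2}.
\]
\end{theorem}

\begin{proof}
Let $\eta>0$ be small. By Corollary~\ref{cor:nodes}(b), the nodes of the
two rules pair off, with differences $|y_m|\le\eta$, on the periods
$m_0\le m\le m_1$. Here $2m_0-A$ and $B-2m_1$ are bounded in terms of
$\eta$ and $p$. Set $y_m=0$ for all other $m$, and put
$f_m=\sum_rT_ry_{m+r}$.

Both rules are exact. By Taylor's formula there is an $L$, depending only
on $p$, such that
\[
 |f_m|\le C\eta\max_{|r|\le L}|y_{m+r}|
\]
unless $m$ is within $L$ of $m_0$ or $m_1$. For those $m$ we have
$|f_m|\le C\eta$.

Fix $\varrho_1\in(\varrho_e,\varrho)$. By Lemma~\ref{lem:symbol},
$T(z)^{-1}=\sum_r\Gamma_rz^r$ is analytic on a neighbourhood of the annulus
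$\varrho_1\le|z|\le1/\varrho_1$. The Green's function $\Gamma$ thus
satisfies $|\Gamma_r|\le C\varrho_1^{|r|}$. Since $y$ has finite support,
\[
 y_m=\sum_r\Gamma_r\,f_{m+r}.
\]
Put $\theta_m=\varrho^{m-m_0}+\varrho^{m_1-m}$ and
$Y=\max_m|y_m|/\theta_m$. Then $\theta_{m+r}\le\varrho^{-|r|}\theta_m$, and
$\theta_m\ge\varrho^L$ within $L$ of $m_0$ or $m_1$. Consequently
$|f_m|\le C\eta(Y+1)\theta_m$ for all $m$, and the representation gives
$Y\le C\eta(Y+1)$. The constant does not depend on $\eta$ or $N$. Choosing
$C\eta\le1/2$, we obtain $Y\le1$, which is the assertion.
\end{proof}

\begin{example}\rm
For $\mu=1$ there is one node, of weight 2, per period. The symmetries in
Theorem~\ref{thm:half} place it at a knot if $p$ is even and at a midpoint
if $p$ is odd. For $C^2$ cubics, the B-spline takes the values $23/48$ and
$1/48$ at distances $1/2$ and $3/2$ from its centre, with slopes of modulus
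$5/8$ and $1/8$. Up to a constant and a power of $z$,
\[
 \det T(z)=(23+z^{-1})(5-z)+(23+z)(5-z^{-1})=-6z^{-1}(3z^2-38z+3).
\]
So $\varrho_e=(19-4\sqrt{22})/3\approx0.079$ per pair of elements.
\end{example}

\begin{remark}\rm
Two limits are needed when $D$ is odd. In that case the reflection
$x\mapsto N-x$ interchanges $G^0$ and $G^1$. An optimal rule that is
symmetric about $N/2$ therefore has $x_*$ within a bounded distance of
$N/2$, and it follows different half-point rules on the two halves. We also
note that Theorem~\ref{thm:rate} is an upper bound; we do not claim that
the rate $\varrho_e$ is always attained.
\end{remark}

\section{Application to definite formulae}\label{sec:definite}

A rule on $[0,1]$ is \emph{definite of order} $k$ if it is exact for
polynomials of degree less than $k$ and its Peano kernel $K$ has one sign.
Its error is then $E(Q)f^{(k)}(\zeta)$ for some $\zeta$, where
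$E(Q)=\int_0^1K$. Let $E_n^*$ be the infimum of $|E(Q)|$ over all definite
rules of order $k$ with at most $n$ nodes.

Throughout this section $k\ge3$ is odd and $\mu=2$. The dimension
$D=p+2N-1$ is then odd. The Gauss-type formulae are the two Radau rules,
that is, the optimal rules $Q^+$ with a node at the left end and $Q^-$ with
a node at the right end. They have $n=N+p/2$ nodes. Let $B_k$ be the monic
Bernoulli polynomial, $\bar B_k$ its periodic extension from $[0,1)$, and
\[
 \gamma=\frac1{k!}\max_{[0,1]}B_k=-\frac1{k!}\min_{[0,1]}B_k .
\]

The lower bound that we need belongs to the known theory of optimal
definite and optimal periodic formulae; see Lange (1979), Zhensykbaev
(1981) and Babenko (1987). We include a proof, which combines
Theorem~\ref{thm:line} with the counting of sign changes customary in that
theory.

\begin{lemma}\label{lem:lower}
$E_n^*\ge\gamma\,n^{-k}$.
\end{lemma}

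\begin{proof}
Call $(K,\nu)$ admissible if $\nu$ is a rule of period one with at most $n$
nodes per period, and $K\ge0$ is a continuous function of period one with
$K^{(k)}=\varepsilon(\lambda-\nu)$, where $\varepsilon=\pm1$. The modulus
of the kernel of a definite rule, extended periodically, gives an
admissible pair. It thus suffices to prove $\int_0^1K\ge\gamma n^{-k}$ for
admissible pairs.

\emph{Step 1.} Let $(K,\nu)$ be admissible, with $m$ nodes per period. Put
double knots at these nodes. Then $\sigma_e$ is constant, and we choose $e$
so that $\sigma_e=\varepsilon$. By Theorem~\ref{thm:line}, $\pi=G^e$ is a
positive rule of period one with $m$ nodes per period. The periodic
function $f=\varepsilon K^e\ge0$ vanishes on $\supp\nu$ and satisfies
$f^{(k)}=-\varepsilon(\lambda-\pi)$. So $(f,\pi)$ is admissible.
Integration by parts over a period gives
\[
 \int_0^1f=(\lambda-\nu)(f)=(\lambda-\pi)(K)=\int_0^1K-\pi(K)\le\int_0^1K .
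\]
We may therefore restrict attention to positive $\nu$. These form a compact
set, so some pair $(K,\nu)$ with $\nu\ge0$ minimizes $\int_0^1K$. For this
pair $\pi(K)=0$, that is, $K$ vanishes on $\supp\pi$.

The function $K$ is $C^2$ near $\supp\pi$. This is clear for $k\ge5$. For
$k=3$, each interval between double knots supports a B-spline and so
contains a node of $\pi$; hence no node of $\pi$ is a node of $\nu$.

\emph{Step 2.} We show that the nodes of $\pi$ are equally spaced. Let
$\theta\in(0,1)$ be the point where $\varepsilon B_k$ is least. For
rational $h>0$ and real $\alpha$, define
\[
 K^*(x)=h^k\Big(\gamma+\frac{\varepsilon}{k!}\,
 \bar B_k\Big(\frac{x-\alpha}{h}\Big)\Big),\qquad
 f^*(x)=K^*(2\alpha+\theta h-x).
\]
Let $\nu^*$ and $\pi^*$ put the mass $h$ at the points of
$\alpha+h\mathbb Z$ and $\alpha+\theta h+h\mathbb Z$, respectively. Then
$K^*$ and $f^*$ are nonnegative, vanish on $\supp\pi^*$ and $\supp\nu^*$
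respectively, and satisfy $K^{*(k)}=\varepsilon(\lambda-\nu^*)$ and
$f^{*(k)}=-\varepsilon(\lambda-\pi^*)$.

Let $Z$ count cyclic sign changes over a common period. For all $\alpha$
outside a discrete set, $K-K^*$ is negative on $\supp\pi$ and positive on
$\supp\pi^*$, while $f-f^*$ is negative on $\supp\nu$ and positive on
$\supp\nu^*$. Together with Rolle's theorem this gives
\begin{equation}\label{eq:chain}
 Z(\pi-\pi^*)\le Z(K-K^*)\le Z(\nu-\nu^*)\le Z(f-f^*)\le Z(\pi-\pi^*).
\end{equation}

Suppose that the gaps of $\pi$ are not all equal. On $\supp\pi^*$, the
second derivative of $K^*$ equals
$\varepsilon h^{k-2}B_{k-2}(\theta)/(k-2)!$. This is nonzero, since a
Bernoulli polynomial of odd degree vanishes in $(0,1)$ only at $1/2$, and
$\theta\ne1/2$. We can thus choose $h$ between the smallest and the largest
gap, different from every gap, such that this second derivative differs
from all values of $K''$ on $\supp\pi$. There are then consecutive nodes
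$z^-<z<z^+$ of $\pi$ with $z-z^-<h<z^+-z$.

First choose $\alpha$ so that $z\in\supp\pi^*$. Then $K-K^*$ has a zero of
order exactly two at $z$. It has the same strict sign at $z-\eta$ and
$z+\eta$ for some small $\eta>0$. Now increase $\alpha$ slightly, avoiding
the discrete set. These two signs persist, and the node of $\pi^*$ moves to
a point $z^*\in(z,z+\eta)$. The only nodes of $\pi$ and $\pi^*$ in
$[z^-,z^*+h]$ are $z^-,z,z^*,z^*+h$, where $K-K^*$ has the signs
$-,-,+,+$. So $\pi-\pi^*$ changes sign once on this interval. Because of
its values at $z\pm\eta$, the function $K-K^*$ changes sign there at least
three times. The first inequality in \eqref{eq:chain} is then strict, which
is impossible.

\emph{Step 3.} Average $f$ over translations by multiples of $1/m$. By Step
2, the result is $\int_0^1f\pm m^{-k}\bar B_k(m(x-z))/k!$ for a node $z$ of
$\pi$. It is nonnegative, so
$\int_0^1K=\int_0^1f\ge\gamma m^{-k}\ge\gamma n^{-k}$.
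\end{proof}

\begin{theorem}\label{thm:definite}
Let $k\ge3$ be odd. The Radau rules $Q^+$ and $Q^-$ for splines of degree
$k-1$ with double equidistant knots on $[0,1]$ are positive definite and
negative definite of order $k$, respectively. If they have $n$ nodes, then
\[
 \gamma\,n^{-k}\le E_n^*\le|E(Q^\pm)|\le\gamma\,n^{-k}(1+C/n).
\]
In particular, they are asymptotically optimal definite formulae.
\end{theorem}

\begin{proof}
We work on $[0,N]$. Since $Q^-$ is the mirror image of $Q^+$, it is enough
to consider $Q^+$. Only $M_a$ is nonzero at $0$. Hence $Q^+$ consists of
the Gaussian rule for $M_{a+1},\ldots,M_b$ and the mass at $0$ that makes
it exact for $M_a$. Its kernel $K$ is the kernel of that Gaussian rule.
Here $a+1=1-p$ is odd and $l(\xi)$ is always even, so
Proposition~\ref{prop:extremal} gives $K\ge0$.

Theorem~\ref{thm:local}, applied to this section, and the bound
\eqref{eq:size} show that
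\[
 |K(\xi)-K^1(\xi)|\le Cq^{\min(\xi,\,N-\xi)},\qquad 0\le\xi\le N .
\]
By Theorem~\ref{thm:half}, $G^1$ has period one and a single node $x_1$ per
period. Lemma~\ref{lem:kernel} then shows that $K^1(\xi)$ is a constant
minus $\bar B_k(\xi-x_1)/k!$. Since $K^1$ is nonnegative and vanishes at
the knots, the constant is $\gamma$. Therefore
$\int_0^NK=\gamma N+O(1)$. Scaling to $[0,1]$ multiplies this integral by
$N^{-k-1}$, so that $E(Q^+)=\gamma N^{-k}(1+O(1/N))$. The theorem follows
from $n=N+p/2$ and Lemma~\ref{lem:lower}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bab} Babenko, V.F. (1987). Approximations, widths and best
quadrature formulae for classes of periodic functions with rearrangement
invariant sets of derivatives. {\it Analysis Mathematica}, {\bf 13},
281--306.

\bibitem{bac} Barto\v n, M., Ait-Haddou, R. and Calo, V.M. (2017). Gaussian
quadrature rules for $C^1$ quintic splines with uniform knot vectors.
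{\it J. Comput. Appl. Math.}, {\bf 322}, 57--70.

\bibitem{bc1} Barto\v n, M. and Calo, V.M. (2016a). Gaussian quadrature for
splines via homotopy continuation: rules for $C^2$ cubic splines.
{\it J. Comput. Appl. Math.}, {\bf 296}, 709--723.

\bibitem{bc2} Barto\v n, M. and Calo, V.M. (2016b). Optimal quadrature
rules for odd-degree spline spaces and their application to
tensor-product-based isogeometric analysis. {\it Comput. Methods Appl.
Mech. Engrg.}, {\bf 305}, 217--240.

\bibitem{bc3} Barto\v n, M. and Calo, V.M. (2017). Gauss--Galerkin
quadrature rules for quadratic and cubic spline spaces and their
application to isogeometric analysis. {\it Computer-Aided Design},
{\bf 82}, 57--67.

\bibitem{db1} de Boor, C. (1976a). Splines as linear combinations of
B-splines: a survey. In {\it Approximation Theory II}, 1--47. Academic
Press.

\bibitem{db2} de Boor, C. (1976b). Total positivity of the spline
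collocation matrix. {\it Indiana Univ. Math. J.}, {\bf 25}, 541--551.

\bibitem{db3} de Boor, C. (1976c). A bound on the $L_\infty$-norm of
$L_2$-approximation by splines in terms of a global mesh ratio.
{\it Math. Comp.}, {\bf 30}, 765--771.

\bibitem{ddw} Douglas, J., Dupont, T. and Wahlbin, L. (1975). Optimal
$L_\infty$ error estimates for Galerkin approximations to solutions of
two-point boundary value problems. {\it Math. Comp.}, {\bf 29}, 475--483.

\bibitem{hcsh} Hiemstra, R.R., Calabr\`o, F., Schillinger, D. and Hughes,
T.J.R. (2017). Optimal and reduced quadrature rules for tensor product and
hierarchically refined splines in isogeometric analysis. {\it Comput.
Methods Appl. Mech. Engrg.}, {\bf 316}, 966--1004.

\bibitem{hrs} Hughes, T.J.R., Reali, A. and Sangalli, G. (2010). Efficient
quadrature for NURBS-based isogeometric analysis. {\it Comput. Methods
Appl. Mech. Engrg.}, {\bf 199}, 301--313.

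\bibitem{joh} Johannessen, K.A. (2017). Optimal quadrature for univariate
and tensor product splines. {\it Comput. Methods Appl. Mech. Engrg.},
{\bf 316}, 84--99.

\bibitem{ks} Karlin, S. and Studden, W.J. (1966). {\it Tchebycheff Systems:
With Applications in Analysis and Statistics}. Interscience.

\bibitem{kn1} K\"ohler, P. and Nikolov, G. (1995a). Error bounds for Gauss
type quadrature formulae related to spaces of splines with equidistant
knots. {\it J. Approx. Theory}, {\bf 81}, 368--388.

\bibitem{kn2} K\"ohler, P. and Nikolov, G. (1995b). Error bounds for
optimal definite quadrature formulae. {\it J. Approx. Theory}, {\bf 81},
397--405.

\bibitem{lan} Lange, G. (1979). Optimale definite Quadraturformeln. In
{\it Numerische Integration}, ISNM {\bf 45}, 187--197. Birkh\"auser.

\bibitem{mp} Micchelli, C.A. and Pinkus, A. (1977). Moment theory for weak
Chebyshev systems with applications to monosplines, quadrature formulae and
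best one-sided $L^1$-approximation by spline functions with fixed knots.
{\it SIAM J. Math. Anal.}, {\bf 8}, 206--230.

\bibitem{nik} Nikolov, G. (1996). On certain definite quadrature formulae.
{\it J. Comput. Appl. Math.}, {\bf 75}, 329--343.

\bibitem{nn} Nikolov, G. and Nikolov, P.B. (2025). On the error bounds of
the Gauss-type quadrature formulae associated with spaces of parabolic and
cubic spline functions with double equidistant knots. {\it Annual of Sofia
University, Faculty of Mathematics and Informatics}, {\bf 112}, 105--121.
arXiv:2606.25586.

\bibitem{ruh} Ruhland, H. (2021). Spline quadrature and semi-classical
orthogonal Jacobi polynomials. arXiv:2103.08666.

\bibitem{sch} Schoenberg, I.J. (1958). Spline functions, convex curves and
mechanical quadrature. {\it Bull. Amer. Math. Soc.}, {\bf 64}, 352--357.

\bibitem{zh1} Zhensykbaev, A.A. (1981). Monosplines of minimal norm and the
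best quadrature formulae. {\it Russian Math. Surveys}, {\bf 36}(4),
121--180.

\bibitem{zh2} Zhensykbaev, A.A. (1988). On monosplines with nonnegative
coefficients. {\it J. Approx. Theory}, {\bf 55}, 172--182.

\end{thebibliography}
\end{document}
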